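\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}

\begin{document}
\title{A short proof of the surface area bias formula for excursion sets observed on polytopic tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the excursion set of a smooth stationary isotropic random field is rebuilt from the cells of a fine tessellation, its mean surface area is overestimated by a factor determined by the dimension. Cotsakis, Di Bernardino and Duval deduced this from an expansion of the probability that two nearby points lie on opposite sides of the level, and they bounded the remainder of that expansion. We give a short proof of these results. The probability is squeezed between the mean number of upcrossings on a segment and the mean number of isolated ones. The gap is small because an upcrossing that is not isolated has a small slope. The bound on the remainder needs one hypothesis fewer than before, and its constant is explicit.
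\end{abstract}

\section{Introduction}

\subsection{Motivations}

The surface area of an excursion set is a standard summary of a random field in cosmology, medical imaging and oceanography. In applications the field is sampled at finitely many points, and the excursion set is replaced by a union of cells. Refining the cells does not remove the resulting error. The mean surface area is inflated by $4/\pi$ on square and hexagonal lattices (see \citet{BD21}) and by $3/2$ on the cubic lattice (see \citet{Mil99}). A correction factor also appears for Poisson-Voronoi approximations (see \citet{TY16}).

\citet{CDD}, hereafter [CDD], explain these observations by two theorems. Their Theorem~2.1 expands the probability that the level is crossed between two points at distance $q$, with a remainder of order $q^{2-\eps}$. Their Theorem~2.2 deduces that the bias factor equals $2d/\beta_d$, with $\beta_d$ as in~\eqref{beta}, for a large class of tessellations. The same constant was found by \citet{EN20} for approximations by Delaunay cells, averaged over rigid motions.

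The proof in [CDD] starts from the Crofton formula, lays a grid on every chord of a ball, and controls the discretization error uniformly in the chord. The remainder requires a lemma on double crossings, in which the field is conditioned on a critical point along the line. The leading term can also be obtained from the theory of functions of bounded variation (see \citet{Gal11} and Theorem~1.2 in \citet{KR17}). That approach covers far more general random sets, but gives no remainder.

In the present note both theorems are derived from the inequality
\[
q\lambda_q\le \PP\big(X(\0)\le u<X(q\be_1)\big)\le q\lambda .
\]
Here $\lambda$ is the rate of upcrossings along a line, and $\lambda_q$ is the rate of those with no other crossing within distance $q$. Since $\lambda_q\uparrow\lambda$, this gives at once the limit, the sign of the error, and the uniformity needed to sum over a tessellation, random or not. For the remainder we look at the slope at the crossing itself. There is then no grid, no lemma on double crossings and no conditioning on a critical point, and the conditional density hypothesis of [CDD] can be dropped. From [CDD] we keep the use of Rolle's theorem and H\"older's inequality, and the division of cells into pyramids. Their central limit theorem for the hypercubic lattice is a separate result, which we do not revisit.

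The note is organized as follows. Sections~\ref{sec:tool} and~\ref{sec:def} contain the change of variables that we use and the definitions. Both theorems are stated and proved in Section~\ref{sec:bias}. Section~\ref{sec:aux} proves, for completeness, that the level set is smooth.

\subsection{Geometric measures and the projection formula}\label{sec:tool}

Throughout, $d\ge2$, $\|\cdot\|$ is the Euclidean norm, $B_1^d$ is the unit ball, $\be_1$ is the first basis vector, and $0\cdot\infty=0$. We write $\sigma_k$ for the $k$-dimensional Hausdorff measure, so that $\sigma_0$ counts points, and we set
\begin{equation}\label{beta}
\beta_d:=\frac{\sigma_{d-1}(\partial B_1^d)}{\sigma_{d-1}(B_1^{d-1})}=\frac{2\sqrt\pi\,\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}.
\end{equation}
The mean of a stationary random measure is a multiple of Lebesgue measure. The multiplier, which may be infinite, is called its \emph{intensity}.

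\paragraph{Main tool: projection formula.}
If $A$ is a Borel subset of a $C^1$ hypersurface of $\R^d$ with unit normal $\nu=(\nu_1,\dots,\nu_d)$, then
\begin{equation}\label{proj}
\int_{\R^{d-1}}\sigma_0\big(\{t\in\R:(t,v)\in A\}\big)\,\rmd v=\int_A|\nu_1|\,\rmd\sigma_{d-1}.
\end{equation}
This is the change of variables (area) formula for the projection $(t,v)\mapsto v$, whose Jacobian on the hypersurface is $|\nu_1|$ (see, \emph{e.g.}, \citet{Fed69}, Section~3.2).

\subsection{Estimated surface area over a point cloud}\label{sec:def}

\paragraph{Level sets.}
Fix $u\in\R$. Let $X$ be a random field on $\R^d$ with the following property.
\begin{itemize}
\item[($\mathcal A$0)] The law of $X$ is invariant under translations and rotations, the paths of $X$ are \emph{a.s.}\ twice differentiable, and $(X(\0),\nabla X(\0))$ has a density on $\R^{d+1}$ bounded by a constant $b$.
\end{itemize}
By Lemma~\ref{lem:reg}, $L:=X^{-1}(\{u\})$ is \emph{a.s.}\ a $C^1$ hypersurface with normal $\nu:=\nabla X/\|\nabla X\|$. The quantity to be estimated is
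\[
C^*_{d-1}(u):=\E\big[\sigma_{d-1}(L\cap[0,1]^d)\big]\in[0,\infty].
\]

\paragraph{Tessellations and the estimator.}
As usual, a tessellation is a locally finite covering of $\R^d$ by closed convex polytopes with nonempty, disjoint interiors. Unbounded convex cells, which can occur in a Voronoi diagram, are also allowed. Distinct cells $P,Q$ are \emph{adjacent}, written $P\sim Q$, if $\sigma_{d-1}(P\cap Q)>0$.

\begin{Definition}
A \emph{point-referenced honeycomb} is a tessellation $\cH$ together with points $P^\bullet\in P$, $P\in\cH$, such that $P^\bullet-Q^\bullet$ is orthogonal to $P\cap Q$ whenever $P\sim Q$. For a compact set $T\subset\R^d$ with nonempty interior $T^\circ$, put
\[
\widehat C^{(\cH,T)}_{d-1}(u):=\frac1{\sigma_d(T)}\sum_{\substack{P,Q\subseteq T\\ P\sim Q}}\sigma_{d-1}(P\cap Q)\,\I{X(P^\bullet)\le u<X(Q^\bullet)},
\qquad
D^{(\cH)}:=\sup_{P\in\cH}\mathrm{diam}(P\cap T),
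\]
where the sum is over ordered pairs of cells. We write $\delta\cH$ for the honeycomb obtained by scaling the cells and their reference points by $\delta>0$.
\end{Definition}

The basic example is a Voronoi diagram referenced by its nuclei.

\section{Bias of the surface area estimator}\label{sec:bias}

\paragraph{Assumptions.}
Let $Y(t):=X(t\be_1)$. Call $t\in\R$ a \emph{crossing} if $Y(t)=u$, and let $N$ be the number of crossings in $[0,1]$. Two moment conditions are used, and only for the remainder.
\begin{itemize}
\item[($\mathcal A$1)] $\E\big[\sup_{[0,1]}|Y''|^2\big]<\infty$.
\item[($\mathcal A$2)] $\E[N^{1/\eps}]<\infty$ for some $\eps\in(0,1)$.
\end{itemize}
As noted in [CDD], isotropy leaves the direction in these conditions free, and we have taken $\be_1$. Their version of ($\mathcal A$1) also asks that $Y(0)$ have a bounded density given $Y'(0)=0$. We do not need this.

\paragraph{The crossing probability.}
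For a unit vector $\mathbf w$ and $q\ge0$, let
\[
p(q):=\PP\big(X(\0)\le u<X(q\mathbf w)\big),\qquad \lambda:=\frac{C^*_{d-1}(u)}{\beta_d}.
\]
By isotropy, $p(q)=\PP(Y(0)\le u<Y(q))$ for every $\mathbf w$.

\begin{Theorem}\label{thm:cross}
Under \emph{($\mathcal A$0)}, $p(q)\le\lambda q$ for all $q>0$, and $p(q)/q\to\lambda$ as $q\to0$. If \emph{($\mathcal A$1)} and \emph{($\mathcal A$2)} also hold, there is a finite constant $K$ such that
\begin{equation}\label{rate}
0\le\lambda q-p(q)\le Kq^{2-\eps}\qquad\text{for all }q>0.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
\emph{Step 1: counting crossings by angle.} For $a\in[0,1]$, let $N_a$ be the number of crossings $t\in[0,1]$ with $0\le\nu_1(t\be_1)\le a$. On the unit sphere, define $g(n):=n_1\I{0\le n_1\le a}$. Apply~\eqref{proj} to the part of $L\cap[0,1]^d$ where $0\le\nu_1\le a$, and take expectations. By stationarity, every $v\in[0,1]^{d-1}$ contributes $\E[N_a]$, so
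\[
\E[N_a]=\E\int_{L\cap[0,1]^d}g(\nu)\,\rmd\sigma_{d-1}=\frac1{\sigma_d(B_1^d)}\,\E\int_{L\cap B_1^d}g(\nu)\,\rmd\sigma_{d-1}.
\]
By isotropy, the last expression is unchanged when $g$ is composed with a rotation. Averaging over rotations, we may replace $g$ by its mean over the sphere. By~\eqref{proj} again, the integral of $g$ over the sphere is the volume of the shell $\{v\in\R^{d-1}:1-a^2\le\|v\|^2\le1\}$. Hence, by~\eqref{beta},
\begin{equation}\label{angle}
\E[N_a]=\lambda\big(1-(1-a^2)^{(d-1)/2}\big)\le d\lambda a^2 .
\end{equation}
The case $a=0$ and stationarity show that, \emph{a.s.}, $Y'\ne0$ at every crossing. Thus the crossings have no accumulation point. The case $a=1$ shows that the \emph{upcrossings}, \emph{i.e.}\ the crossings with $Y'>0$, have intensity $\lambda$.

\medskip
\emph{Step 2: the limit.} Call an upcrossing $t$ \emph{$q$-isolated} if it is the only crossing in $[t-q,t+q]$, and let $\lambda_q$ be the intensity of such points. Every upcrossing is $q$-isolated for $q$ small enough. By monotone convergence, $\lambda_q\uparrow\lambda$ as $q\downarrow0$.

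If $[0,q)$ contains a $q$-isolated upcrossing, this is the only crossing in $[0,q]$, and so $Y(0)\le u<Y(q)$. If $Y(0)\le u<Y(q)$, the last crossing in $[0,q)$ is an upcrossing. The indicator $\I{Y(0)\le u<Y(q)}$ therefore lies between the number of $q$-isolated upcrossings in $[0,q)$ and the number of all upcrossings there. Taking expectations,
\begin{equation}\label{squeeze}
q\lambda_q\le p(q)\le q\lambda ,
\end{equation}
which proves the first assertion.

\medskip
\emph{Step 3: the remainder.} Now $\lambda\le\E[N]<\infty$, and $M:=\sup_{[-1,2]}|Y''|$ is square integrable by stationarity. Let $q,a\in(0,1]$. The difference $\lambda-\lambda_q$ is the mean number of upcrossings $t\in(0,1)$ that are not $q$-isolated. By Rolle's theorem, $Y'$ vanishes within distance $q$ of such a point $t$, so
\[
0<Y'(t)\le qM .
\]
With $G:=(0,a)\times(-1,1)^{d-1}$, these points are of three kinds.

\begin{itemize}
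\item[(i)] $Y'(t)\ge a$. This forces $M\ge a/q$. By the H\"older and Markov inequalities, the mean number of such points is at most
\[
\E\big[N\I{M\ge a/q}\big]\le K_0\,(q/a)^{2(1-\eps)},\qquad K_0:=\E[N^{1/\eps}]^{\eps}\,\E[M^2]^{1-\eps}.
\]

\item[(ii)] $Y'(t)<a$ and $\nabla X(t\be_1)\notin G$. Then $\|\nabla X(t\be_1)\|\ge1$, so $0<\nu_1(t\be_1)<a$. By~\eqref{angle}, the mean number of such points is at most $d\lambda a^2$.

\item[(iii)] $\nabla X(t\be_1)\in G$. For $h$ small and all $s\in(t,t+h)$, continuity gives $\nabla X(s\be_1)\in G$, and hence $u<Y(s)<u+ah$. For $h$ small, these finitely many intervals $(t,t+h)$ are also disjoint and contained in $(0,1)$. Their number is therefore at most
\[
\liminf_{h\to0}\frac1h\int_0^1\I{(X(s\be_1),\nabla X(s\be_1))\in(u,u+ah)\times G}\,\rmd s .
\]
By Fatou's lemma and ($\mathcal A$0), its mean is at most $ba\,\sigma_d(G)=2^{d-1}ba^2$.
\end{itemize}
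Adding the three bounds and using~\eqref{squeeze},
\begin{equation}\label{three}
\lambda-\frac{p(q)}q\le\lambda-\lambda_q\le K_0\,(q/a)^{2(1-\eps)}+(d\lambda+2^{d-1}b)\,a^2 .
\end{equation}
The choice $a=\sqrt q$ gives~\eqref{rate} for $q\le1$, with $K:=K_0+d\lambda+2^{d-1}b$. For $q>1$, simply $\lambda q\le Kq^{2-\eps}$.
\end{proof}

\begin{Remark}
Choosing $a=q^{(1-\eps)/(2-\eps)}$ in~\eqref{three} improves the exponent in~\eqref{rate} to $2-\frac{\eps}{2-\eps}$, with the same $K$.
\end{Remark}

\paragraph{Related results.}
Each step has a classical ancestor. Equation~\eqref{angle} is the cosine law of stereology; for the distribution of the normal along a level curve, see \citet{LH57} and \citet{ALW11}. The convergence of $p(q)/q$ to the intensity of upcrossings is proved by discretization in \citet{LLR83}, Section~7.2, and is a relative of Korolyuk's theorem on point processes. The bound in (iii) is a one-sided form of the counting formula of \citet{Kac43}. The saving comes from combining them through $\lambda_q$. In particular, the one identity~\eqref{angle} excludes tangencies, identifies the constant, and controls the crossings at a small angle.

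\paragraph{The limiting bias.}
We now sum~\eqref{squeeze} over the faces of a honeycomb. Deterministic and random honeycombs are treated together.

\begin{Theorem}\label{thm:bias}
Assume \emph{($\mathcal A$0)}, and let $T$ be compact with nonempty interior. Let $\cH$ be a point-referenced honeycomb which is either
\begin{itemize}
\item[i)] deterministic, with $D^{(\delta\cH)}\to0$ as $\delta\to0$, or
\item[ii)] random and independent of $X$, such as the Voronoi diagram of a point process independent of $X$, with $D^{(\delta\cH)}\to0$ in probability.
\end{itemize}
Then
\begin{equation}\label{bias}
\lim_{\delta\to0}\E\big[\widehat C^{(\delta\cH,T)}_{d-1}(u)\big]=\frac{2d}{\beta_d}\,C^*_{d-1}(u)\,\frac{\sigma_d(T^\circ)}{\sigma_d(T)} .
\end{equation}
In particular, the limit is $\frac{2d}{\beta_d}C^*_{d-1}(u)$ for every domain $T$ whose boundary has zero volume.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
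First fix any deterministic honeycomb $\cH$, and write $D=D^{(\cH)}$. For $P\sim Q$, let $\Lambda_{P,Q}$ be the pyramid with apex $P^\bullet$ and base $P\cap Q$. By orthogonality, the heights of $\Lambda_{P,Q}$ and $\Lambda_{Q,P}$ add up to $\|P^\bullet-Q^\bullet\|$. Summing over ordered pairs of adjacent cells contained in $T$,
\[
S:=\sum\sigma_{d-1}(P\cap Q)\,\|P^\bullet-Q^\bullet\|=2d\sum\sigma_d(\Lambda_{P,Q}).
\]
As $Q$ runs through all the cells adjacent to a bounded cell $P$, the pyramids $\Lambda_{P,Q}$ tile $P$ up to a null set. Hence $S\le2d\,\sigma_d(T^\circ)$.

Let $r>0$ and $T_r:=\{x:\mathrm{dist}(x,\R^d\setminus T)>r\}$, and suppose that $2D\le r$. By convexity, a cell containing a point $y\in T_D$ stays within distance $D$ of $y$. So a cell meeting $T_r$ lies in $T_D$, and all its adjacent cells lie in $T$. Hence $S\ge2d\,\sigma_d(T_r)$. Moreover, every distance $\|P^\bullet-Q^\bullet\|$ in the sum is then at most $r$.

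By stationarity and isotropy, $\sigma_d(T)\,\E[\widehat C^{(\cH,T)}_{d-1}(u)]=\sum\sigma_{d-1}(P\cap Q)\,p(\|P^\bullet-Q^\bullet\|)$. Since $\lambda_q\ge\lambda_r$ for $q\le r$, inequality~\eqref{squeeze} gives, for every honeycomb and every $r>0$,
\[
2d\,\lambda_r\,\sigma_d(T_r)\,\I{2D^{(\cH)}\le r}\ \le\ \sigma_d(T)\,\E\big[\widehat C^{(\cH,T)}_{d-1}(u)\big]\ \le\ 2d\,\lambda\,\sigma_d(T^\circ).
\]
Apply this to $\delta\cH$ and, in case \emph{ii)}, integrate over the law of $\cH$ using independence. The indicator becomes $\PP(2D^{(\delta\cH)}\le r)$, which tends to $1$ as $\delta\to0$. Finally, $\lambda_r\uparrow\lambda$ and $T_r\uparrow T^\circ$ as $r\downarrow0$, which proves~\eqref{bias}.
\end{proof}

\begin{Remark}
Theorem~2.2 of [CDD] is stated for a compact domain, without the last factor in~\eqref{bias}. The condition $\sigma_d(\partial T)=0$ is implicit there, at the point where the pyramids exhaust $T$. Equation~\eqref{bias} shows that it is necessary whenever $0<C^*_{d-1}(u)<\infty$.
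\end{Remark}

The Poisson-Voronoi case follows by a covering argument, as in [CDD].

\begin{Corollary}
Assume \emph{($\mathcal A$0)}. Equation~\eqref{bias} holds when $\cH$ is the Voronoi diagram of a unit rate Poisson process $\xi$ independent of $X$.
\end{Corollary}

\begin{proof}
Given $r>0$, cover $T$ by finitely many balls of radius $r$. Each of them misses $\delta\xi$ with probability $\exp(-\sigma_d(B_1^d)(r/\delta)^d)$, which tends to $0$. If none does, every point of $T$ is within $2r$ of its nearest nucleus, so $D^{(\delta\cH)}\le4r$. Thus Theorem~\ref{thm:bias}~\emph{ii)} applies.
\end{proof}

\section{An auxiliary lemma on level sets}\label{sec:aux}

The following standard fact goes back to \citet{Bul61}. The use of a negative moment to prove such statements is borrowed from \citet{NS16}.

\begin{Lemma}\label{lem:reg}
Under \emph{($\mathcal A$0)}, almost surely $\nabla X$ does not vanish on $L$. In particular, $L$ is a $C^1$ hypersurface.
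\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $F:=(X-u,\nabla X)$. Since $F(\0)$ has a bounded density on $\R^{d+1}$, we have $\E[\|F(\0)\|^{-d}]<\infty$. By stationarity and Tonelli's theorem, $\|F\|^{-d}$ is \emph{a.s.}\ locally integrable on $\R^d$. If $F(x)=0$, differentiability gives $\|F(y)\|=O(\|y-x\|)$, and then $\|F\|^{-d}$ is not integrable near $x$. So $F$ has \emph{a.s.}\ no zero, and the implicit function theorem applies.
\end{proof}

\end{document}
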